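\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[parfill]{parskip}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bl}{\mathbb L}
\newcommand{\bS}{\mathbb S}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cx}{\mathcal X}
\newcommand{\cf}{\mathcal F}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
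\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Notation}[Thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Flows on manifolds with long ends]{Flows on manifolds with long ends:\\ the failure of the hairy ball theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gabard and Gauld conjectured that the hairy ball theorem and the Lefschetz fixed point theorem hold for $\omega$-bounded manifolds, that is, for manifolds all of whose ends are long.
We disprove both conjectures: in every dimension $n\geq 21$ we construct a weakly contractible $\omega$-bounded manifold carrying a flow with no fixed points and no periodic orbits.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, manifolds are connected, Hausdorff, and locally Euclidean; they need not be metrizable.
The non-metrizable manifolds that most resemble compact ones are the \emph{$\omega$-bounded} manifolds, those in which each countable set has compact closure.
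Nyikos's bagpipe theorem~\cite{Nyikos} makes the resemblance precise for surfaces.
In all dimensions, Fern\'andez-Bret\'on and Vlamis~\cite{FV} explain it in terms of ends.
They distinguish \emph{short} ends, such as the end of $\br^n$, from \emph{long} ends, which no countable set approaches, and they show that a manifold is $\omega$-bounded exactly when all of its ends are long.
Our purpose is to decide whether the resemblance extends to fixed point theory.

\begin{Def}
A {\bf flow} on a space $M$ is a continuous action $(t,x)\mapsto\vp_t(x)$ of $\br$ on $M$.
A {\bf fixed point} of the flow is a point fixed by every $\vp_t$.
The flow is {\bf free} if $\vp_t(x)\neq x$ for all $x\in M$ and all $t\neq0$.
\end{Def}

The hairy ball theorem says that every flow on a closed manifold of non-zero Euler characteristic has a fixed point.
On $\br^n$ this fails because the fixed point can be pushed out to the end.
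A long end, however, cannot be approached along a path, an orbit, or a sequence.
In 2011, Gabard and Gauld proposed the following two statements, in which homology is singular homology.

\begin{Conj}[{\cite[Conjecture 4.14]{GG}}]
\label{conj:flow}
Every flow on an $\omega$-bounded manifold $M$ with $\chi(M)\neq0$ has a fixed point.
\end{Conj}

\begin{Conj}[{\cite[Conjecture 4.15]{GG}}]
\label{conj:map}
An $\omega$-bounded manifold has finite-dimensional rational homology, and each of its continuous self-maps with non-zero Lefschetz number has a fixed point.
\end{Conj}

Gabard and Gauld proved Conjecture~\ref{conj:flow} for simply connected surfaces \cite[Theorem 4.5]{GG}.
They also proved it for manifolds with a sufficiently regular exhaustion by compact submanifolds, such as the product of a closed manifold with a power of the long line $\bl$ \cite[Proposition 4.8]{GG}.
Gabard~\cite{Gabard} then proved it for all surfaces, using the bagpipe theorem and Poincar\'e--Bendixson theory, and noted that it remained open in dimensions $n\geq3$.
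We know of no later progress.

The finiteness assertion in Conjecture~\ref{conj:map} is true: Nyikos's argument for low dimensions extends easily (Proposition~\ref{prop:homology}).
Both fixed point assertions turn out to be false, and they fail already for the following higher-dimensional version of a long plane.

\begin{Def}
A {\bf long $n$-cell} is a manifold $M=\bigcup_{\al<\omega_1}D_\al$, where each $D_\al$ is open, the pair $(\cl_M(D_\al),D_\al)$ is homeomorphic to the pair formed by the closed and open unit balls of $\br^n$, and $\cl_M(D_\al)\subseteq D_\be$ whenever $\al<\be$.
\end{Def}

A long cell is $\omega$-bounded and all of its homotopy groups vanish, so its Euler characteristic is $1$ (Lemma~\ref{lem:cell}).
Our main theorem uses no axioms beyond ZFC.

\begin{Thm}[``The Combing Theorem'']
\label{mainthm}
For every $n\geq21$, there is a long $n$-cell $M$ that carries a free flow $\vp$.
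Moreover, $M$ has a smooth structure in which $x\mapsto\frac{d}{dt}\big|_{t=0}\vp_t(x)$ is a continuous vector field without zeros.
\end{Thm}

\begin{Cor}
\label{maincor}
Conjectures~\ref{conj:flow} and~\ref{conj:map} are false in every dimension $n\geq21$.
Furthermore, every $\omega$-bounded manifold is weakly homotopy equivalent to an $\omega$-bounded manifold that carries a free flow.
\end{Cor}

Thus the conjectures cannot be repaired by replacing the Euler characteristic with another invariant of the weak homotopy type.
We do not claim that $21$ is the least possible dimension.
Our argument does not decide Conjecture~\ref{conj:flow} for $3\leq n\leq20$ or Conjecture~\ref{conj:map} for $2\leq n\leq20$, nor does it produce a differentiable vector field.

The proof can be described in the language of~\cite{FV}: we start from flows on metrizable manifolds and prolong a short end until it becomes long.
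As in the tree construction of \cite[Appendix A]{FV}, and in Nyikos's earlier constructions of long pipes \cite[Section 6]{Nyikos}, the difficulty lies at countable limit ordinals.
There the union built so far must be embedded anew in a standard model, so that something can be attached beyond its short end.
In~\cite{FV} the classification of surfaces provides the embedding.
We need an embedding for which the flow extends, without fixed points, over a compact set.
We obtain it from a single flow that is \emph{approximately idempotent}: two nested copies of it can be conjugated arbitrarily close to one copy.

Several other ingredients have precedents.
The first $\omega$ steps of the construction resemble the flow of Jones and Yorke~\cite{JY} on $\br^3$, which is built from nested solid tori and has bounded orbits and no fixed points; see also~\cite{KR}.
Our limit step is a form of the approximation by conjugation method of Anosov and Katok~\cite{AK}.
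The conjugacies come from approximating cocycles by coboundaries, a familiar device in the study of skew products~\cite{GW}, and they use time functions similar to those of Lindenstrauss~\cite{Lindenstrauss}.
The versions that we need are all proved below.

The paper is organized as follows.
Section~\ref{sec:ends} collects facts about long ends and long cells.
In Section~\ref{sec:criterion}, we reduce the construction to the existence of an approximately idempotent flow on a compact subset of $\br^n$ (Theorem~\ref{thm:criterion}).
Section~\ref{sec:speeds} supplies the conjugacies.
In Section~\ref{sec:combing}, we write down the required flow (Theorem~\ref{thm:model}) and deduce Theorem~\ref{mainthm} and Corollary~\ref{maincor}.

\section{Long ends and long cells}
\label{sec:ends}

\subsection{Long ends and homology}
Let $\cf(M)$ be the Freudenthal compactification of a manifold $M$; the points of $\cf(M)\ssm M$ are the \emph{ends} of $M$.
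Following~\cite{FV}, an end is \emph{short} if it is a $G_\delta$ point of $\cf(M)$, and \emph{long} if no countable subset of $\cf(M)$ accumulates at it.

\begin{Thm}[{\cite[Theorem 4.2]{FV}}]
\label{thm:FV}
A manifold is $\omega$-bounded precisely when all of its ends are long, and it then has only finitely many ends. \qed
\end{Thm}

The next proposition shows that the Euler characteristics and Lefschetz numbers in the conjectures are always defined.
The argument is that of Nyikos \cite[Corollary 5.11]{Nyikos}, as presented for dimensions at most three in \cite[Section 2]{Gabard}; we only remove the use of triangulations.

\begin{Prop}
\label{prop:homology}
If all ends of an $n$-manifold $M$ are long, then $H_k(M;\bz)$ is finitely generated for every $k$, and it is zero for $k>n$.
\end{Prop}

\begin{proof}
For the vanishing, see \cite[Theorem 3.26 and Proposition 3.29]{Hatcher}.
A compact set $K\subseteq M$ lies in a second-countable open subset of $M$, and such a subset has the homotopy type of a CW complex \cite[Corollary 1]{Milnor}.
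Hence the inclusion $K\to M$ factors up to homotopy through a finite complex, and the image of $H_k(K;\bz)$ in $H_k(M;\bz)$ is finitely generated.

If $H_k(M;\bz)$ were not finitely generated, it would have a countable subgroup that is not finitely generated.
Represent each element of this subgroup by a cycle.
The union of the images of these cycles is separable, so its closure $K$ is compact by Theorem~\ref{thm:FV}.
The subgroup then lies in the image of $H_k(K;\bz)$, a contradiction.
\end{proof}

\subsection{Long cells}
The long line is a long $1$-cell.
A product of two long cells is again a long cell, as one sees by taking the products $D_\al\times D'_\al$.

\begin{Lem}
\label{lem:cell}
A long $n$-cell $M$ is $\omega$-bounded, non-compact, and weakly contractible.
If $n\geq2$, then $M$ has exactly one end, and this end is long.
\end{Lem}

\begin{proof}
Every countable subset and every compact subset of $M$ lies in some $D_\al$, and $D_\al$ is a contractible, non-compact set with compact closure.
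This proves the first sentence.
If $n\geq2$, an embedded closed ball does not separate $\br^n$, so $M\ssm\cl_M(D_\al)$ is the increasing union of the connected sets $D_\be\ssm\cl_M(D_\al)$.
Therefore $M$ has one end, which is long by Theorem~\ref{thm:FV}.
\end{proof}

\section{A criterion for the existence of a free flow}
\label{sec:criterion}

In this section we show how one flow on a compact set can generate a flow on a long cell.
From now on, ``smooth'' means $C^\infty$, and all diffeomorphisms are smooth.

\subsection{Approximately idempotent flows}
Fix a compact set $N\subseteq\br^n$ with non-empty interior, and write $\partial N=N\ssm\Int(N)$.
By invariance of domain, every flow on $N$ preserves $\Int(N)$ and $\partial N$.
We call a flow $\vp$ \emph{regular} if its \emph{velocity} $\dot\vp(x)=\frac{d}{dt}\big|_{t=0}\vp_t(x)$ exists everywhere and is continuous.
A regular flow is \emph{aperiodic} if it is free and its velocity has no zeros.
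We use the same terms for flows on smooth manifolds.

Fix a regular flow $\sigma$ on $N$.
Let $\cx$ be the set of regular flows on $N$ that agree with $\sigma$ on $\partial N$, with the metric
\[
d(\vp,\vp')=\sup_{|t|\leq1,\ x\in N}|\vp_t(x)-\vp'_t(x)|+\sup_{x\in N}|\dot\vp(x)-\dot\vp'(x)|.
\]
This metric is complete.
Indeed, by the group law, a Cauchy sequence converges uniformly on $[-T,T]\times N$ for every $T$.
Both the group law and the identity $\vp_t(x)=x+\int_0^t\dot\vp(\vp_s(x))\,ds$ pass to the limit.

Let $\Gamma$ be the group of diffeomorphisms of $\br^n$ that are the identity outside $\Int(N)$.
It acts on $\cx$ by $(h\cdot\vp)_t=h\vp_th^{-1}$.
Since $h$ and $Dh$ are uniformly continuous on $N$, each $h\in\Gamma$ acts as a homeomorphism of $\cx$.
The action preserves aperiodicity.

Finally, fix a diffeomorphism $E$ of $\br^n$ and a flow $\psi\in\cx$ such that
\begin{equation}
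\label{eq:data}
E(N)\subseteq\Int(N)\qquad\text{and}\qquad \psi_tE=E\sigma_t\ \text{ on $N$, for all $t$}.
\end{equation}
So $\psi$ contains a copy of $\sigma$, and we may replace this copy by any $\vp\in\cx$.
We denote the result by $S(\vp)$:
\[
S(\vp)_t=
\begin{cases}
E\vp_tE^{-1}&\text{on }E(N),\\
\psi_t&\text{on }N\ssm E(\Int(N)).
\end{cases}
\]
The two sets are closed and invariant, and the two flows agree on their intersection $E(\partial N)$, as do their velocities.
Hence $S$ maps $\cx$ to $\cx$.
The map $S$ is continuous, $S(\sigma)=\psi$, and
\begin{equation}
\label{eq:equivariant}
S(h\cdot\vp)=(EhE^{-1})\cdot S(\vp)\qquad(h\in\Gamma).
\end{equation}
If $\psi$ and $\vp$ are aperiodic, then so is $S(\vp)$.

\begin{Def}
Let $\vp,\vp'\in\cx$.
\begin{enumerate}
\item An {\bf embedding} $j\co\vp\to\vp'$ is a diffeomorphism $j$ of $\br^n$ such that $j(N)\subseteq\Int(N)$ and $\vp'_tj=j\vp_t$ on $N$ for all $t$.
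\item The embedding $j$ is {\bf good} if $S(\vp)$ belongs to the closure in $\cx$ of
\[
\{h\cdot\vp' \mid h\in\Gamma\text{ and }hj=E\text{ on }N\}.
\]
\item The flow $\psi$ is {\bf approximately idempotent} if the embedding $E^2\co\sigma\to S(\psi)$ is good.
\end{enumerate}
\end{Def}

Conditions (1) and (2) depend only on the restriction of $j$ to $N$.
Taking $h=\id$ shows that $E\co\vp\to S(\vp)$ is always good.
The aim of this section is the following criterion.

\begin{Thm}
\label{thm:criterion}
Suppose that $\psi$ is aperiodic and approximately idempotent.
Suppose also that there are an integer $r\geq1$ and an open Euclidean ball $O$ with $E^r(N)\subseteq O$ and $\cl(O)\subseteq\Int(N)$.
Then there is a smooth long $n$-cell carrying an aperiodic flow.
\end{Thm}

The proof requires two lemmas, one for successor ordinals and one for limit ordinals.
We assume the hypotheses of the theorem for the rest of the section.

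\subsection{Successor and limit stages}

\begin{Lem}
\label{lem:compose}
If $j\co\vp\to\vp'$ and $j'\co\vp'\to\vp''$ are good embeddings, then so is $j'j\co\vp\to\vp''$.
\end{Lem}

\begin{proof}
We first show that $E^2\co\vp\to S^2(\vp)$ is good.
Let $h\in\Gamma$ satisfy $hE^2=E$ on $N$.
The flows $h\cdot S^2(\vp)$ and $S(\vp)$ coincide on $E(N)$, and outside $E(N)$ neither depends on $\vp$.
Therefore
\[
d\big(h\cdot S^2(\vp),S(\vp)\big)=d\big(h\cdot S^2(\sigma),S(\sigma)\big),
\]
and approximate idempotence says that the right-hand side can be made arbitrarily small.

Now let $\mathcal C$ be the closure of $\{h\cdot\vp''\mid h\in\Gamma,\ hj'j=E\text{ on }N\}$.
Consider any $h_0,h_1,h_2\in\Gamma$ satisfying
\[
h_0E^2=E,\qquad h_1j=E,\qquad h_2j'=E\qquad\text{on }N.
\]
Then $h=h_0(Eh_1E^{-1})h_2$ satisfies $hj'j=E$ on $N$, so $h\cdot\vp''\in\mathcal C$.
Keep $h_0$ and $h_1$ fixed, and vary $h_2$ so that $h_2\cdot\vp''$ tends to $S(\vp')$.
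By \eqref{eq:equivariant}, we get $h_0\cdot S(h_1\cdot\vp')\in\mathcal C$.
Next vary $h_1$ so that $h_1\cdot\vp'$ tends to $S(\vp)$; this gives $h_0\cdot S^2(\vp)\in\mathcal C$.
Finally, vary $h_0$ as in the first paragraph to get $S(\vp)\in\mathcal C$.
\end{proof}

The second lemma places an infinite increasing union, together with its flow, inside a single copy of $N$.

\begin{Lem}
\label{lem:limit}
Let $\vp^0,\vp^1,\ldots\in\cx$ be aperiodic, and let $j_k\co\vp^k\to\vp^{k+1}$ be good embeddings.
Then there are an aperiodic $\vp\in\cx$ and good embeddings $u_k\co\vp^k\to\vp$ such that $u_{k+1}j_k=u_k$ on $N$ for all $k$.
\end{Lem}

\begin{proof}
We will choose elements $g_k\in\Gamma$, starting with $g_0=\id$, and put
\[
\theta^k=g_k\cdot S(\vp^k),\qquad u_k=g_kE.
\]
Whatever $g_k$ is, $\theta^k$ is aperiodic and $u_k\co\vp^k\to\theta^k$ is good (take $h=g_k^{-1}$).
We will also choose nested closed balls $\mathcal B_k\subseteq\cx$ centered at $\theta^k$; set $\mathcal B_{-1}=\cx$.

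Suppose that $g_0,\ldots,g_k$ and $\mathcal B_{k-1}$ have been chosen, that $u_{m+1}j_m=u_m$ on $N$ for $m<k$, and that $\theta^k$ is an interior point of $\mathcal B_{k-1}$.
Let $\mathcal U_k$ be the set of all $\theta\in\cx$ such that:
\begin{enumerate}[(i)]
\item $\dot\theta(x)\neq0$ and $\theta_t(x)\neq x$ for all $x\in N$ and $2^{-k}\leq t\leq2^k$;
\item for each $m\leq k$, there is $h\in\Gamma$ with $hu_m=E$ on $N$ and $d(h\cdot\theta,S(\vp^m))<2^{-k}$.
\end{enumerate}
Condition (i) is open by compactness, and condition (ii) is open because $\Gamma$ acts by homeomorphisms.
For $m<k$, the map $u_m$ agrees on $N$ with $u_kj_{k-1}\cdots j_m$, so it is a good embedding $\vp^m\to\theta^k$ by Lemma~\ref{lem:compose}.
Hence $\theta^k\in\mathcal U_k$.
Choose a closed ball $\mathcal B_k\subseteq\mathcal U_k\cap\mathcal B_{k-1}$ about $\theta^k$, of positive radius at most $2^{-k}$.

By Lemma~\ref{lem:compose} again, $Ej_k\co\vp^k\to S(\vp^{k+1})$ is good.
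We can therefore choose $h\in\Gamma$, with $hEj_k=E$ on $N$, such that $h\cdot S(\vp^{k+1})$ is as close to $S(\vp^k)$ as we like.
Put $g_{k+1}=g_kh$.
Since $g_k$ acts continuously, we can arrange that $\theta^{k+1}$ is an interior point of $\mathcal B_k$.
On $N$ we have $u_{k+1}j_k=g_khEj_k=g_kE=u_k$, which completes the recursion.

By completeness, the flows $\theta^k$ converge to some $\vp\in\bigcap_k\mathcal B_k\subseteq\bigcap_k\mathcal U_k$.
By (i), $\vp$ is aperiodic.
The identity $\theta^k_tu_m=u_m\vp^m_t$ holds on $N$ for all $k\geq m$, so in the limit $u_m$ is an embedding $\vp^m\to\vp$.
By (ii), it is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We recursively construct aperiodic flows $\vp^\al\in\cx$ for $\al<\omega_1$, and good embeddings $j_{\al,\be}\co\vp^\al\to\vp^\be$ for $\al<\be$, such that
\begin{equation}
\label{eq:coherent}
j_{\be,\gamma}\,j_{\al,\be}=j_{\al,\gamma}\quad\text{on }N\qquad(\al<\be<\gamma).
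\end{equation}
We write $j_{\al,\al}=\id$.
Start with $\vp^0=\psi$.
At a successor stage, put $\vp^{\be+1}=S(\vp^\be)$ and $j_{\al,\be+1}=Ej_{\al,\be}$ for $\al\leq\be$.

At a limit ordinal $\delta$, choose ordinals $\be_0<\be_1<\cdots$ with supremum $\delta$.
Apply Lemma~\ref{lem:limit} to the flows $\vp^{\be_k}$ and the embeddings $j_{\be_k,\be_{k+1}}$, and let $\vp^\delta$ and $u_k$ be the resulting flow and embeddings.
For $\al<\delta$, put $j_{\al,\delta}=u_kj_{\al,\be_k}$, where $k$ is least with $\be_k\geq\al$; any larger $k$ gives the same map on $N$.
In both cases \eqref{eq:coherent} is preserved, and the new embeddings are good by Lemma~\ref{lem:compose}.

Let $M$ be the direct limit of $\omega_1$ copies of $\Int(N)$ along the smooth open embeddings $j_{\al,\be}$, and let $M_\al\subseteq M$ be the image of the $\al$-th copy.
The sets $M_\al$ form an increasing open cover of $M$ and a smooth atlas.
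Any two points lie in a common $M_\al$, so $M$ is Hausdorff.
The flows $\vp^\al$ on the sets $M_\al$ agree on overlaps, and hence define an action of $\br$ on $M$.
Since every $M_\al$ is open and invariant, this action is an aperiodic flow.

Let $O_\al\subseteq M_\al$ be the copy of the ball $O$.
Its closure in $M$ is the corresponding copy of $\cl(O)$, because that copy is compact.
As $j_{\al,\al+r}=E^r$, we have $\cl_M(O_\al)\subseteq M_\al\subseteq O_{\al+r}$.
The same computation, starting at $\be$, gives $\cl_M(O_\al)\subseteq O_{\be+r}$ for all $\be\geq\al$.
Therefore the sets $D_\al=O_{\omega\cdot\al+r}$ exhibit $M$ as a long $n$-cell; in particular, $M$ is connected.
\end{proof}

\section{Changing speeds by conjugation}
\label{sec:speeds}

The flow to which we will apply Theorem~\ref{thm:criterion} is a combination of commuting rotations with variable speeds.
Here we show that, as long as one rotation runs at unit speed, the speed of another can be changed by a conjugacy, up to an arbitrarily small error.

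\begin{Notation}
Write quaternions as $z=z_1+z_2\qj$ with $z_1,z_2\in\mathbb C=\br+\br\qi$, and let $\bS^3$ be the group of unit quaternions.
Put
\[
G=\bS^3\times\bS^3,\qquad \zeta=(\qi,\sqrt2\,\qi),\qquad \gamma(t)=\exp(t\zeta)=(e^{\qi t},e^{\qi\sqrt2t}).
\]
Let $\xi$ be the velocity of the flow $g\mapsto\gamma(t)g$ on $G$; this flow is free because $\sqrt2$ is irrational.
If $G$ acts smoothly on a manifold and $\eta$ belongs to the Lie algebra of $G$, we write $\eta^\#(x)=\frac{d}{dt}\big|_{t=0}\exp(t\eta)\cdot x$.
\end{Notation}

\begin{Prop}
\label{prop:speed}
Let $G$ act smoothly on an open set $P\subseteq\br^n$, with every vector field $\eta^\#$ bounded on $P$.
Let $Y$ be a smooth vector field on $P$, and let $a,a'\co P\to\br$ and $\pi\co P\to G$ be smooth maps.
Suppose that:
\begin{enumerate}[(i)]
\item $Y$ is $G$-invariant, and $a$, $a'$, and $\pi$ are constant on $G$-orbits;
\item $Ya=Ya'=0$;
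\item $D\pi(Y)=\xi\circ\pi$;
\item the set $\{x\in P\mid |a(x)-a'(x)|\geq\delta\}$ is compact for every $\delta>0$.
\end{enumerate}
Then, for every $\ep>0$, there is a compactly supported diffeomorphism $H$ of $P$ such that
\[
\big|H_*(a\zeta^\#+Y)-(a'\zeta^\#+Y)\big|<\ep\quad\text{on }P.
\]
\end{Prop}

If some function $\tau\co G\to\br$ satisfied $\xi\tau=1$, we could change the speed exactly, by means of the map $x\mapsto\gamma\big((a'(x)-a(x))\,\tau(\pi(x))\big)\cdot x$.
Compactness of $G$ rules out such a function.
Before proving the proposition, we show that two functions can share this role, with a very slow transition from one to the other.

\begin{Lem}
\label{lem:clocks}
For every $\delta>0$, there are smooth functions $\be\co G\to[0,\pi/2]$ and $\tau_1,\tau_2\co G\to\br$ such that $|\xi\be|\leq\delta$ everywhere, $\xi\tau_1=1$ wherever $\be<\pi/2$, and $\xi\tau_2=1$ wherever $\be>0$.
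\end{Lem}

\begin{proof}
Fix a smooth function $b\co\br\to[0,\pi/2]$ that equals $0$ on $(-\infty,-1/4]$ and $\pi/2$ on $[1/4,\infty)$.
Choose positive integers $p,q$ such that the non-zero number $\nu=p-\sqrt2q$ satisfies $10|\nu|\max|b'|\leq\delta$.
Let $\kappa\co[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ on $[1/2,1]$.
For $k,l\in\{1,2\}$ put $m_{kl}=2(k-1)+l$, so that the $m_{kl}$ are the numbers $1,2,3,4$.
Define a smooth function on $G$ by
\[
F(z,w)=\sum_{k,l\in\{1,2\}}\kappa(|z_k|)\,\kappa(|w_l|)\cos\big(m_{kl}(p\arg z_k-q\arg w_l)\big).
\]
Along an orbit it has the form
\[
F(\gamma(t)g)=\sum_{k,l}c_{kl}\cos\big(m_{kl}(\nu t+s_{kl})\big),
\]
with constants $c_{kl}\in[0,1]$ and $s_{kl}\in\br$.
Hence $|\xi F|\leq10|\nu|$, and along every orbit $F$ has period $T=2\pi/|\nu|$ and mean zero.

Some $|z_k|$ and some $|w_l|$ are at least $1/2$, so some $c_{kl}$ equals $1$.
If $C$ is the maximum of $F$ on the orbit, then $C-F$ is a non-negative periodic function with mean $C$ and with a Fourier coefficient of modulus $1/2$.
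It follows that $C\geq1/2$.
In the same way, the minimum of $F$ on each orbit is at most $-1/2$.

Let $\rho$ be the composition of $F$ with a smooth non-negative function on $\br$ whose zero set is $(-\infty,1/4]$.
The function $\bar\rho(g)=\frac1T\int_0^T\rho(\gamma(t)g)\,dt$ is smooth and constant on orbits, and it is positive by the previous paragraph.
So $v=1-\rho/\bar\rho$ is smooth, and has period $T$ and mean zero along every orbit.
Put
\[
\tau_1(g)=\frac1T\int_0^Tt\,v(\gamma(t)g)\,dt.
\]
Integration by parts gives $\xi\tau_1=v$, so $\xi\tau_1=1$ wherever $F\leq1/4$.
The same construction, applied to $-F$, gives $\tau_2$ with $\xi\tau_2=1$ wherever $F\geq-1/4$.
Now $\be=b\circ F$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:speed}]
Let $\delta>0$.
Choose smooth functions $\mu_0,\mu_1\co\br\to[0,1]$, both vanishing near $0$, such that $\mu_1(s)=1$ for $|s|\geq\delta$ and $\mu_0=1$ on $\supp\mu_1$.
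Define functions on $P$ by
\[
\mu=\mu_0\circ(a'-a),\qquad \tilde a=a+(a'-a)\cdot\big(\mu_1\circ(a'-a)\big).
\]
They are $G$-invariant and annihilated by $Y$.
We have $|\tilde a-a'|\leq\delta$, and $\mu=1$ wherever $\tilde a\neq a$.
By (iv), $\mu$ has compact support in $P$.

Compose the functions of Lemma~\ref{lem:clocks} with $\pi$, keeping the names $\be,\tau_1,\tau_2$.
They are now $G$-invariant functions on $P$, and by (iii) they satisfy the conclusions of that lemma with $Y$ in place of $\xi$.
For $\lambda\in\{1,\sqrt2\}$, define $h_\lambda=u+v\qj\co P\to\bS^3$ by
\[
u=\cos(\mu\be)\,e^{\qi\lambda(\tilde a-a)\tau_1},\qquad
v=\sin(\mu\be)\,e^{\qi\lambda(\tilde a+a)\tau_2}.
\]
Where $(\tilde a-a)u\neq0$, we have $\mu=1$ and $\be<\pi/2$, so $Y\tau_1=1$.
Where $v\neq0$, we have $\be>0$, so $Y\tau_2=1$.
Consequently, the terms of $Yh_\lambda$ that come from differentiating the exponentials add up to
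\[
\qi\lambda(\tilde a-a)u+\qi\lambda(\tilde a+a)v\qj=\lambda\big(\tilde a\,\qi h_\lambda-a\,h_\lambda\qi\big),
\]
where we used $\qj\qi=-\qi\qj$.
The sum of the remaining terms has norm $\mu|Y\be|\leq\delta$.
Multiplying on the right by $h_\lambda^{-1}$, we obtain
\begin{equation}
\label{eq:error}
\big|(Yh_\lambda)h_\lambda^{-1}+a\lambda\,h_\lambda\qi h_\lambda^{-1}-a'\lambda\qi\big|\leq\delta+\lambda\delta\leq3\delta.
\end{equation}

Put $h=(h_1,h_{\sqrt2})\co P\to G$ and $H(x)=h(x)\cdot x$.
Since $h$ is constant on $G$-orbits, $H$ is a diffeomorphism, with inverse $x\mapsto h(x)^{-1}\cdot x$.
It is compactly supported, because $h=1$ wherever $\mu=0$.
Let $X=a\zeta^\#+Y$.
We have $Xh=Yh$, and an element $g\in G$ carries $X$ to $a(g\zeta g^{-1})^\#+Y$.
The chain rule therefore gives
\[
DH_x(X(x))=\big(a'\zeta^\#+Y\big)(H(x))+\eta(x)^\#(H(x)),
\]
where $\eta=(Yh)h^{-1}+a\,h\zeta h^{-1}-a'\zeta$.
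By \eqref{eq:error}, $|\eta(x)|\leq6\delta$.
The fields generated by a basis of the Lie algebra are bounded on $P$, so the last term has norm less than $\ep$ everywhere once $\delta$ is small enough.
\end{proof}

\section{The combing theorem}
\label{sec:combing}

\subsection{The model flow}
We now specify the data $N$, $\sigma$, $E$, and $\psi$ of Section~\ref{sec:criterion}, with $n=21$.

Since $\bS^3\times\br$ is diffeomorphic to $\br^4\ssm\{0\}$, there are smooth open embeddings $G\times\br\to\bS^3\times\br^4\to\br^7$.
We may therefore identify $G\times\br$ with a bounded open set $A\subseteq\br^7$, on which $G$ acts by left multiplication.
Write $A_m=G\times[-m,m]$.
After a translation and a dilation of $\br^7$, we may assume that the closed unit ball $B$ of $\br^7$ lies in $\Int(A_1)$.
Choose $R>1$ with $|x|\leq R$ for all $x\in A$, and put $c=-1/(8R)$.
Then
\begin{equation}
\label{eq:nested}
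cA\subseteq B\subseteq\Int(A_1).
\end{equation}

Write the points of $\br^{21}$ as $(x,y,z)$ with $x,y,z\in\br^7$.
We use three copies $G_1,G_2,G_3$ of $G$, acting respectively on
\[
U_1=A\times\br^7\times\br^7,\qquad U_2=\br^7\times cA\times\br^7,\qquad U_3=\br^7\times\br^7\times A.
\]
The group $G_s$ moves only the $s$-th coordinate; the action on $cA$ is $y\mapsto c\,(g\cdot(y/c))$.
The three actions commute on their common domains.
Let $\xi_s$ be the vector field $\zeta^\#$ of the action of $G_s$ on $U_s$.

Put
\[
N_m=A_m\times\{(y,z)\in\br^{14}\mid |(y,z)|\leq mR\},\qquad N=N_7,
\]
and let $\sigma$ be the flow of $\xi_1$ on $N$.
Define linear automorphisms of $\br^{21}$ by
\[
E(x,y,z)=(cy,cz,x),\qquad L(x,y,z)=(x,cz,y).
\]
Direct computation gives $L(N)\subseteq N$ and
\begin{equation}
\label{eq:algebra}
\begin{gathered}
E^2=LEL,\qquad E^3=c^2\id,\\
E_*\xi_1=\xi_3,\qquad E_*\xi_3=\xi_2,\qquad L_*\xi_1=\xi_1,\qquad L_*\xi_3=\xi_2.
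\end{gathered}
\end{equation}

For $m\geq1$, let $t_m\co\br^7\to[0,1]$ be a smooth function that equals $1$ on $A_m$, is supported in $\Int(A_{m+1})$, and is $G$-invariant on $A$.
For $1\leq m\leq5$, put
\[
f_m(x,y,z)=t_m(x)\,t_m(y)\,t_{m+7}(z).
\]
Since $E(N_8)\subseteq B\times B\times A_8$, we have
\begin{equation}
\label{eq:supports}
E(N_8)\subseteq\{f_m=1\}\subseteq\supp f_m\subseteq\Int(A_6)\times A\times A\subseteq\Int(N_6).
\end{equation}
Consider the smooth vector field
\[
\Psi=(1-f_2)\,\xi_1+f_5\,\xi_3
\]
on $U_1$.
Here and below, the product of $\xi_s$ with a function supported in $U_s$ is extended by zero.
Any smooth vector field on $U_1$ that equals $\xi_1$ outside a compact subset of $\Int(N)$ generates a flow in $\cx$.
Let $\psi\in\cx$ be the flow of $\Psi$.
By \eqref{eq:supports}, $\Psi=\xi_3=E_*\xi_1$ on $E(N_8)$, and \eqref{eq:data} holds.

\begin{Thm}
\label{thm:model}
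The flow $\psi$ is aperiodic and approximately idempotent.
\end{Thm}

The flow $S(\psi)$ uses $G_1$ on the outside, $G_3$ in the middle, and $G_2$ on the inside.
We will use Proposition~\ref{prop:speed} to eliminate $G_3$, which leaves the flow of $L_*\Psi$, and then identify that flow with $\psi$.
These two steps are the content of the next two lemmas.

\subsection{Eliminating the middle action}
Let $\Gamma_0$ be the subgroup of $\Gamma$ that fixes $E^2(N)$ pointwise.

\begin{Lem}
\label{lem:eliminate}
The flow of $L_*\Psi$ belongs to the closure of $\Gamma_0\cdot S(\psi)$ in $\cx$.
\end{Lem}

\begin{proof}
For $1\leq m\leq5$, put $p_m=f_m\circ E^{-1}$ and $q_m=f_m\circ L^{-1}$.
Explicitly,
\begin{align*}
p_m(x,y,z)&=t_m(x/c)\,t_{m+7}(y/c)\,t_m(z),\\
q_m(x,y,z)&=t_m(x)\,t_{m+7}(y/c)\,t_m(z).
\end{align*}
Write $u\prec v$ if $v=1$ on $\supp u$.
From the formulas and \eqref{eq:nested} we read off the following facts.
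\begin{enumerate}[(a)]
\item If $m<m'$, then $p_m\prec p_{m'}$, $p_m\prec q_{m'}$, $q_m\prec q_{m'}$, and $q_m\prec f_{m'}$.
Moreover, $p_m\prec f_{m'}$ for all $m$ and $m'$.
\item The functions $f_m$ and $q_m$ are $G_s$-invariant on $U_s$ for $s=1,2,3$, and the functions $p_m$ are $G_s$-invariant on $U_s$ for $s=2,3$.
(For $f_m$ and $s=2$, note that $t_m=1$ on $cA$.)
\item All of these functions have compact support in $\Int(N)\cap U_1\cap U_3$, and the supports of $p_m$ and $q_m$ also lie in $U_2$.
\item All of these functions equal $1$ on $E^2(N)$.
\end{enumerate}
Fact (d) holds because $f_m=1$ on $E(N)$, and $E(N)$ contains $E^2(N)$, $E^{-1}E^2(N)$, and $L^{-1}E^2(N)=EL(N)$.

Define vector fields $X_0,\ldots,X_6$ on $U_1$ by giving their coefficients with respect to $\xi_1,\xi_2,\xi_3$ in the table below.
The last three columns will be explained in a moment.
\[
\renewcommand{\arraystretch}{1.2}
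\begin{array}{c|ccc|cc|l}
 &\xi_1&\xi_2&\xi_3&s&s'&\text{relations used}\\ \hline
X_0&1-f_2&p_5&f_5-p_2&&&\\
X_1&1-f_2&q_4&f_5-p_2&2&3&p_2\prec p_5,q_4\prec f_5\\
X_2&1-f_2&q_4&f_5-q_1&3&2&p_2,q_1\prec q_4\\
X_3&1-q_2&q_4&f_5-q_1&1&3&q_1\prec f_2,q_2\prec f_5\\
X_4&1-q_2&q_4&q_3-q_1&3&1&q_2\prec f_5,q_3\\
X_5&1-q_2&q_4&0&3&2&q_3,q_1\prec q_4\\
X_6&1-q_2&q_5&0&2&1&q_2\prec q_4,q_5
\end{array}
\]
By (c), each $X_k$ generates a flow $\theta^k\in\cx$.
On $E(N)$ we have $f_2=f_5=1$, so $X_0=(1-p_2)\xi_3+p_5\xi_2=E_*\Psi$ there, by \eqref{eq:algebra}.
Outside $E(N)$ we have $p_2=p_5=0$, so $X_0=\Psi$ there.
Thus $\theta^0=S(\psi)$.
Also by \eqref{eq:algebra}, $X_6=L_*\Psi$.
The closure of a $\Gamma_0$-orbit is $\Gamma_0$-invariant, so it suffices to prove that $\theta^k$ lies in the closure of $\Gamma_0\cdot\theta^{k-1}$ for $1\leq k\leq6$.

Fix $k$, and let $s$ and $s'$ be the entries in the row of $X_k$.
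Only the coefficient of $\xi_s$ changes from $X_{k-1}$ to $X_k$, so we may write
\[
X_{k-1}=a\,\xi_s+Y,\qquad X_k=a'\xi_s+Y,
\]
where $Y$ is the sum of the other two terms.
Let $P=\{a\neq a'\}$.
By (c), the closure of $P$ is a compact subset of $\Int(N)\cap U_s\cap U_{s'}$; here we use that, whenever $2\in\{s,s'\}$, the difference $a-a'$ involves only functions $p_m$ and $q_m$.
By (d), $P$ is disjoint from $E^2(N)$.
Let $\pi\co P\to G$ be the $G$-coordinate of $x$, $y/c$, or $z$, according as $s'$ is $1$, $2$, or $3$.
We verify the hypotheses of Proposition~\ref{prop:speed} for the action of $G_s$.

(i) The functions $p_m$ occur only when $k\leq2$, and then $s\neq1$.
So by (b), all coefficients of $X_{k-1}$ and $X_k$ are $G_s$-invariant on $U_s$.
Hence $P$, $a$, $a'$, and $Y$ are $G_s$-invariant, and so is $\pi$, as $s'\neq s$.
The fields $\eta^\#$ are bounded on $P$ because its closure is compact in $U_s$.

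(ii) By (b), the only term that could contribute to $Ya$ or $Ya'$ is $(1-f_2)\,\xi_1p_m$, for $k\leq2$.
This term vanishes, since $p_m\prec f_2$.

(iii) We must check that the coefficient of $\xi_{s'}$ equals $1$ on $P$.
If $u\prec v$ and $u\prec v'$, then $u=0$ wherever $v\neq v'$.
If $v\prec w$ and $v'\prec w$, then $w=1$ wherever $v\neq v'$.
In each row, $P$ is the set $\{v\neq v'\}$ for the pair $v,v'$ separated by a comma in the last column, and the relations listed there hold by (a).
They give, on $P$,
\[
f_5-p_2=1\ \ (k=1),\qquad f_5-q_1=1\ \ (k=3),
\]
\[
q_4=1\ \ (k=2,5),\qquad 1-q_2=1\ \ (k=4,6),
\]
which is what we need.

(iv) This holds because $a-a'$ is continuous and compactly supported on $U_1$.

Proposition~\ref{prop:speed} now provides compactly supported diffeomorphisms $H$ of $P$.
Extended by the identity, they belong to $\Gamma_0$.
Since $X_{k-1}=X_k$ outside $P$, the fields $H_*X_{k-1}$ approximate $X_k$ uniformly on $N$, as closely as we wish.
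The smooth field $X_k$ is Lipschitz on $N$, so by Gr\"onwall's inequality the flows $H\cdot\theta^{k-1}$ approximate $\theta^k$ in $\cx$.
\end{proof}

\begin{Lem}
\label{lem:straighten}
There is $\Lambda\in\Gamma$ such that $\Lambda_*\Psi=L_*\Psi$, and $\Lambda E=E^2$ on $N$.
\end{Lem}

\begin{proof}
The linear map $\ell(y,z)=(cz,y)$ of $\br^{14}$ has norm $1$ and determinant $-c^7>0$.
By polar decomposition, there is a smooth path $\ell_t$ of invertible linear maps of norm at most $1$, from $\ell_0=\id$ to $\ell_1=\ell$.
The isotopy $\id\times\ell_t$ maps each $N_m$ into itself.
For $m=6,7$, multiply the time-dependent vector field of this isotopy by a smooth $G_1$-invariant function that equals $1$ on $N_m$ and is supported in $\Int(N_{m+1})$.
Let $\Lambda_m$ be the time-one map of the resulting field.
Then $\Lambda_m$ is supported in $\Int(N_{m+1})$, agrees with $L$ on $N_m$, and preserves $\xi_1$.

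Put $\Lambda=\Lambda_6\circ(E\Lambda_7E^{-1})$.
The factor $E\Lambda_7E^{-1}$ preserves $\xi_3$ and is supported in $E(\Int(N_8))\subseteq\Int(N)$, where $\Psi=\xi_3$.
So it belongs to $\Gamma$ and preserves $\Psi$.
The factor $\Lambda_6$ also belongs to $\Gamma$.
Both $\Lambda_6$ and $L$ preserve $\xi_1$, and they agree on $\Int(N_6)$, which contains the support of $\Psi-\xi_1$.
Hence $\Lambda_*\Psi=(\Lambda_6)_*\Psi=L_*\Psi$.
Finally, $EL(N)\subseteq E(N)\subseteq N_6$, so on $N$ we have
\[
\Lambda E=\Lambda_6E\Lambda_7=\Lambda_6EL=LEL=E^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The functions $f_2$ and $f_5$ are constant along the orbits of $\psi$, and $f_5=1$ on $\supp f_2$.
So on each orbit either $f_2=0$ or $f_5=1$.
In the first case the coordinate $x$ moves by $x\mapsto\gamma(t)\cdot x$, and in the second case the coordinate $z$ moves by $z\mapsto\gamma(t)\cdot z$.
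This motion is free and has non-zero velocity, so $\psi$ is aperiodic.

By Lemmas~\ref{lem:eliminate} and~\ref{lem:straighten}, $\psi$ lies in the closure of $\{(\Lambda^{-1}h)\cdot S(\psi)\mid h\in\Gamma_0\}$.
For $h\in\Gamma_0$ we have $\Lambda^{-1}hE^2=\Lambda^{-1}E^2=E$ on $N$.
As $\psi=S(\sigma)$, this says that $E^2\co\sigma\to S(\psi)$ is good.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $O$ be the open unit ball of $\br^{21}$.
By \eqref{eq:nested}, its closure lies in $\Int(N)$.
Every point of $N$ has norm less than $8R$, so every point of $E^3(N)=c^2N$ has norm less than $|c|<1$.
Thus $E^3(N)\subseteq O$.
Theorems~\ref{thm:model} and~\ref{thm:criterion} now give a smooth long $21$-cell $M$ with an aperiodic flow.

For $n>21$, give the long line a smooth structure (see~\cite{NyikosSmooth}).
Then $M\times\bl^{n-21}$ is a smooth long $n$-cell, and the flow on the first factor defines an aperiodic flow on it.
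\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Let $M$ and $\vp$ be as in Theorem~\ref{mainthm}.
By Lemma~\ref{lem:cell}, $M$ is $\omega$-bounded and has the singular homology of a point.
So $\chi(M)=1$, although $\vp$ has no fixed point.
Likewise, the homeomorphism $\vp_1$ has Lefschetz number $1$, although it has no fixed point, and indeed no periodic point.

If $Q$ is any $\omega$-bounded manifold, then $Q\times M$ is $\omega$-bounded, the projection $Q\times M\to Q$ is a weak homotopy equivalence, and $\id\times\vp_t$ is a free flow on $Q\times M$.
\end{proof}

\begin{Rem}
The long $21$-cell constructed above has two cofinal families of compact subsets.
One consists of balls, which determine its homology but are not invariant under the flow.
The other consists of copies of $N$, which are invariant but have the homotopy type of $\bS^3\times\bS^3$, and hence Euler characteristic $0$.
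So every compact set does lie in an invariant compact manifold with boundary, but the Euler characteristic of that manifold differs from that of the long cell.
\end{Rem}

\end{document}
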